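\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amsthm,mathtools}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Set Reconstruction on the Hypercube by Counting in Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-deck of a subset of $\Z_2^n$ records how many of its $k$-element
subsets lie in each translation class. Pebody proved that the least $k$ for
which the decks of order at most $k$ determine every subset up to translation is
\[\floor{n+1-\log_2(n+1-\log_2 n)},\]
which is the largest $k$ with $2^{n+1-k}\ge k$.

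This note gives a short, self-contained proof. We show that if two sets are
first told apart by their $k$-decks, then for some subgroup of order
$2^{n+1-k}$ they have different numbers of $k$-element subsets lying within a
coset. The upper bound follows because such a coset must have room for $k$
points. The lower bound is checked with an involution.
\end{abstract}

\section{Introduction and Definitions}

Let $G$ be a finite abelian group, written additively. The \emph{$k$-deck} of a
set $A\subseteq G$ is the multiset of translation classes of the $k$-element
subsets of $A$. Two sets are \emph{$k$-indistinguishable} if their $j$-decks
agree for every $j\le k$. The \emph{reconstruction number} $r(G)$ is the least
$k$ such that any two $k$-indistinguishable subsets of $G$ are translates.

If $A$ and $B$ are not translates, their decks of order $\max(|A|,|B|)$ differ.
The least $k\ge1$ for which their $k$-decks differ is their
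\emph{distinguishing number}. Thus $r(G)$ is the largest distinguishing number
of a pair of non-translates.

Alon, Caro, Krasikov and Roditty~\cite{ACKR} gave a bound logarithmic in $|G|$,
valid for general group actions. Cyclic groups were studied by Gr\"unbaum and
Moore~\cite{GM} and by Radcliffe and Scott~\cite{RS}; see~\cite{KK} for the
history. Pebody~\cite{P04} solved the corresponding problem for multisets in
every finite abelian group, obtaining $n+1$ for $\Z_2^n$. In~\cite{P17} he then
proved that, for all $n\ge1$,
\[r(\Z_2^n)=\floor{n+1-\log_2(n+1-\log_2 n)}.\]

We give a simpler proof of this last result. The upper bound in~\cite{P17} is
obtained by projecting the two sets to multisets on $\Z_2^{k-1}$, putting these
in a standard position, classifying all pairs of multisets there with
distinguishing number $k$, and reading off a multiplicity of at least $k$. We
replace those steps by a single count of the $k$-element subsets that lie within
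a coset of a subgroup (Theorem~\ref{T:cosets}). Multisets, normal forms and the
classification are not needed.

Some ingredients are inherited. The description of decks by products of Fourier
coefficients (Lemma~\ref{L:fourier}) is classical; see~\cite{AK,GM,P04}. The
idea of working in the span of a shortest zero-sum sequence, and the two ways of
splitting that sequence in Lemma~\ref{L:unique}, come from the proofs of
Theorems 12 and 13 of~\cite{P17}. The sets used for the lower bound are also
Pebody's, written in symmetric coordinates that allow a direct verification.
Everything we use is proved below.

As in~\cite{P17}, we begin by removing the logarithms.

\begin{thm}\label{T:formula}
Let $n$ and $k$ be positive integers. Then
$k\le\floor{n+1-\log_2(n+1-\log_2 n)}$ if and only if $2^{n+1-k}\ge k$.
\end{thm}

\begin{proof}
Put $m=n+1-k$ and $\varphi(t)=t+1-\log_2t$. The function $\varphi$ is
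non-decreasing on the positive integers, and $\varphi(1)=2$. The first
inequality says that $\varphi(n)\le2^m$, and the second that $n\le2^m+m-1$.
Both are false if $m\le0$. If $m\ge1$, then $2^m\le2^m+m-1$ and
$2^m+m<2^{m+1}$, so
\[\varphi(2^m+m-1)\le2^m<\varphi(2^m+m),\]
and the two inequalities are equivalent by monotonicity.
\end{proof}

It remains to show that $r(\Z_2^n)$ is the largest $k$ with $2^{n+1-k}\ge k$.
Section~\ref{S:lower} gives the lower bound, and Sections~\ref{S:fourier}
and~\ref{S:upper} give the upper bound.

\section{Lower Bound}\label{S:lower}

We construct one set in a group of twice the required size, and split it by
parity. The \emph{weight} of $y\in\Z_2^k$ is its number of non-zero
coordinates, and $e_1,\ldots,e_k$ is the standard basis.

\begin{thm}\label{T:lower}
If $n$ and $k$ are positive integers with $2^{n+1-k}\ge k$, then
$r(\Z_2^n)\ge k$.
\end{thm}

\begin{proof}
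Choose distinct elements $c_1,\ldots,c_k$ of $K=\Z_2^{n+1-k}$, and let
\[S=\{(y,c_i):y\in\Z_2^k,\ 1\le i\le k,\ y_i=1\}\subseteq\Z_2^k\times K.\]
The pairs $(y,c)\in\Z_2^k\times K$ with $y$ of even weight form a subgroup
$G\cong\Z_2^n$. Let
\[A=S\cap G\qquad\text{and}\qquad B=(S\setminus G)+(e_1,0),\]
both of which are subsets of $G$.

The number of points of $S$ in $\{y\}\times K$ is the weight of $y$. Hence
every coset of $\{0\}\times K$ in $G$ contains an even number of points of $A$
and an odd number of points of $B$. So $A$ and $B$ are not translates.

Given $U\subseteq S$ with $|U|<k$, let $i=i(U)$ be the least index such that no
point of $U$ has second coordinate $c_i$. Then $U+(e_i,0)$ is again a subset of
$S$, with the same index $i$. Thus $U\mapsto U+(e_{i(U)},0)$ is an involution on
the subsets of $S$ of size less than $k$, and it exchanges those in $S\cap G$
with those in $S\setminus G$. It follows that $U\mapsto U+(e_{i(U)}+e_1,0)$ is
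a bijection from the subsets of $A$ of size less than $k$ to those of $B$. It
translates each subset by an element of $G$, so $A$ and $B$ are
$(k-1)$-indistinguishable.
\end{proof}

\section{The Fourier Transform}\label{S:fourier}

From now on $G=\Z_2^n$. Call a function $w:G^j\to\R$ \emph{invariant} if its
value is unchanged when the same element of $G$ is added to all $j$ entries.
For $A\subseteq G$, write
\[w[A]=\sum_{\ba\in A^j}w(\ba).\]

\begin{lem}\label{L:invariant}
Let $A$ and $B$ be $(k-1)$-indistinguishable. If $w:G^j\to\R$ is invariant and
vanishes on all tuples with at least $k$ distinct entries, then $w[A]=w[B]$.
\end{lem}

\begin{proof}
Let $W(U)$ be the sum of $w$ over the tuples whose set of entries is exactly
$U$, so that $w[A]=\sum_{U\subseteq A}W(U)$. The value $W(U)$ depends only on
the translation class of $U$, and is zero when $|U|\ge k$.
\end{proof}

Let $\ip{\cdot}{\cdot}$ be the standard bilinear form on $G$, and let
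$\hat A(x)=\sum_{a\in A}(-1)^{\ip xa}$ be the Fourier transform of $A$. The
characters of $G^j$ are indexed by the sequences $\bx=(x_1,\ldots,x_j)\in G^j$,
and satisfy
\[\chi_\bx(\ba)=(-1)^{\ip{x_1}{a_1}+\cdots+\ip{x_j}{a_j}},\qquad
\chi_\bx[A]=\hat A(x_1)\cdots\hat A(x_j).\]
They form a basis for the functions on $G^j$. Adding $g$ to every entry of
$\ba$ multiplies $\chi_\bx(\ba)$ by $(-1)^{\ip{x_1+\cdots+x_j}g}$. Therefore the
invariant functions are exactly the linear combinations of those $\chi_\bx$ with
$x_1+\cdots+x_j=0$.

Say that $\bx$ \emph{separates} $A$ and $B$ if $x_1+\cdots+x_j=0$ and
$\chi_\bx[A]\ne\chi_\bx[B]$.

\begin{lem}\label{L:fourier}
If $A$ and $B$ have distinguishing number $k$, then they are separated by some
sequence of length $k$, and by no shorter sequence.
\end{lem}

\begin{proof}
No shorter sequence separates them, by Lemma~\ref{L:invariant}. Take a
$k$-element set $U$ whose class has different multiplicities in the two
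$k$-decks, and let $w$ be the indicator function of the $k$-tuples whose entries
form a translate of $U$. Then $w$ is invariant and $w[A]\ne w[B]$. Hence
$\chi_\bx[A]\ne\chi_\bx[B]$ for some $\bx\in G^k$ with sum zero.
\end{proof}

\section{Shortest Separating Sequences and Cosets}\label{S:upper}

Fix sets $A,B\subseteq G$ with distinguishing number $k$. Let
$\bx=(x_1,\ldots,x_k)$ be a sequence that separates them, and let $V$ be the
span of its terms. We first show that $V$ contains essentially no other such
sequence.

\begin{lem}\label{L:unique}
The space $V$ has dimension $k-1$, and every separating sequence in $V^k$ is a
rearrangement of $\bx$.
\end{lem}

\begin{proof}
A separating sequence of length $k$ cannot be split into two shorter zero-sum
sequences: by Lemma~\ref{L:fourier} neither part would separate, and so, on
multiplying, neither would the whole. Hence any $k-1$ of its terms are linearly
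independent. In particular $\dim V=k-1$. If $k\le2$, then $\bx$ is the only
zero-sum sequence in $V^k$ with this independence property, so assume that
$k\ge3$.

Let $v$ be a term of a separating sequence $\by\in V^k$. The sequence $(v,v)$
does not separate, so $\hat A(v)^2=\hat B(v)^2$. This common value is non-zero,
since otherwise $\chi_\by[A]=\chi_\by[B]=0$. As $v\in V$, there is a partition
$\{1,\ldots,k\}=I\cup J$ with
\[v=\sum_{i\in I}x_i=\sum_{i\in J}x_i.\]
Suppose that $|I|,|J|\ge2$. Appending $v$ to each of $(x_i)_{i\in I}$ and
$(x_i)_{i\in J}$ gives two zero-sum sequences of length less than $k$. Neither
separates, and multiplying the two resulting equations gives
\[\hat A(v)^2\chi_\bx[A]=\hat B(v)^2\chi_\bx[B],\]
which contradicts $\chi_\bx[A]\ne\chi_\bx[B]$.

Thus every term of $\by$ lies in $\{0,x_1,\ldots,x_k\}$. Any two of its $k$
terms are linearly independent, so they are non-zero and distinct, and $\by$ is
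a rearrangement of $\bx$.
\end{proof}

So there can be no cancellation when we sum over all zero-sum sequences in
$V^k$. That sum has a combinatorial meaning, which gives the upper bound.

\begin{thm}\label{T:cosets}
If $A,B\subseteq\Z_2^n$ have distinguishing number $k$, then there is a subgroup
$K$ of order $2^{n+1-k}$ such that $A$ and $B$ have different numbers of
$k$-element subsets lying within a coset of $K$. In particular,
$2^{n+1-k}\ge k$.
\end{thm}

\begin{proof}
Take $K=V^\perp$, which has order $2^{n+1-k}$ by Lemma~\ref{L:unique}. Let $w$
be the indicator function of the $k$-tuples whose entries all lie in the same
coset of $K$. The average of $(-1)^{\ip ya}$ over $y\in V$ is $1$ if $a\in K$
and $0$ otherwise, so
\[w(\ba)=\prod_{i=1}^{k-1}\frac1{|V|}\sum_{y_i\in V}(-1)^{\ip{y_i}{a_i+a_k}}
=\frac1{|V|^{k-1}}\sum_{\substack{\by\in V^k\\ y_1+\cdots+y_k=0}}\chi_\by(\ba).\]
By Lemma~\ref{L:unique}, only the rearrangements of $\bx$ contribute to
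$w[A]-w[B]$. Each contributes the same non-zero amount, so $w[A]\ne w[B]$.

By Lemma~\ref{L:invariant}, the tuples with a repeated entry contribute equally
to $w[A]$ and $w[B]$. The tuples with distinct entries therefore contribute
unequally, and they count each $k$-element subset lying within a coset of $K$
exactly $k!$ times. This proves the first assertion. At least one of the two
numbers is then positive, so some coset of $K$ contains $k$ distinct points.
\end{proof}

The two bounds meet, and we recover Pebody's theorem.

\begin{cor}
For every $n\ge1$,
\[r(\Z_2^n)=\floor{n+1-\log_2(n+1-\log_2 n)}.\]
\end{cor}

\begin{proof}
Theorems~\ref{T:lower} and~\ref{T:cosets} show that $r(\Z_2^n)$ is the largest
positive integer $k$ with $2^{n+1-k}\ge k$. Theorem~\ref{T:formula} evaluates
this integer.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AK}
R.~L. Adler and A.~G. Konheim, \emph{A note on translation invariants},
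Proc. Amer. Math. Soc. \textbf{13} (1962), 425--428.

\bibitem{ACKR}
N.~Alon, Y.~Caro, I.~Krasikov and Y.~Roditty, \emph{Combinatorial
reconstruction problems}, J. Combin. Theory Ser. B \textbf{47} (1989),
153--161.

\bibitem{GM}
F.~A. Gr\"unbaum and C.~C. Moore, \emph{The use of higher-order invariants in
the determination of generalized Patterson cyclotomic sets}, Acta Cryst. Sect. A
\textbf{51} (1995), 310--323.

\bibitem{KK}
T.~Keleti and M.~N. Kolountzakis, \emph{On the determination of sets by their
triple correlation in finite cyclic groups}, arXiv:math/0603415 (2006).

\bibitem{P04}
L.~Pebody, \emph{The reconstructibility of finite abelian groups}, Combin.
Probab. Comput. \textbf{13} (2004), 867--892.

\bibitem{P17}
L.~Pebody, \emph{Set reconstruction on the hypercube}, Discrete Analysis
2017:17, 10 pp., arXiv:1607.05675.

\bibitem{RS}
A.~J. Radcliffe and A.~D. Scott, \emph{Reconstructing subsets of $\Z_n$},
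J. Combin. Theory Ser. A \textbf{83} (1998), 169--187.

\end{thebibliography}

\end{document}
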